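# Torsion and Equimultiplicity of Cones along a Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a complex cone with an ordinary singularity along a line. Certain integral homology groups obstruct topological triviality along the line at the vertex. When they are finite, we prove a product formula that relates their orders to the jump of the multiplicity and to determinants of Hodge–Riemann forms. We deduce that such a cone of dimension at most four is topologically trivial along the line only if it is a cylinder. For every prime $p$, we also construct cones with simply connected strata that are trivial after inverting $p$, although the multiplicity jumps by an arbitrarily large factor.

## 0. Introduction

Hironaka [H] proved that the multiplicity is constant along a Whitney stratum. Teissier [T] then controlled the Whitney conditions for isolated hypersurface singularities by multiplicities. Gaffney and Gassler [GG], [Ga] introduced Segre numbers to treat non-isolated singularities in the same spirit. Topological triviality alone does not imply the Whitney conditions, by the example of Briançon and Speder [BS].

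Bi-Lipschitz triviality is a much stronger condition, and one would like to know whether it forces these numbers to be constant. Comte [C] showed that a bi-Lipschitz map preserves the multiplicity if its constants are close enough to 1. Without that restriction, the multiplicity is a bi-Lipschitz invariant of surfaces [BFS], but not of germs of dimension three or more [BFSV]. See [FS] for a survey and [Sa] for recent work on hypersurfaces. The examples of [BFSV] are pairs of germs, so they say nothing about the points of one stratum.

A bi-Lipschitz map induces a homeomorphism of tangent cones; see [FS]. So the first case to decide is the following. *Suppose that a complex cone is topologically trivial along a line through its vertex. Is it equimultiple along the line, that is, is it a cylinder?* For normal cones that are smooth away from the vertex, this follows from Prill's theorem [P].

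We treat cones whose transversal singularity along the line is ordinary. Theorem (4.2) gives a positive answer in dimension at most four, with no condition on the transversal singularity beyond this. Dimension four is the first in which the transversal link does not determine the transversal multiplicity.

The main tool is the product formula (2.3). It applies as soon as the cone is trivial rationally. If the projectivized transversal tangent cone has no odd cohomology, the formula bounds the ratio of the two multiplicities by the order of a torsion group, and the bound is sharp.

Theorem (3.1) shows that the torsion cannot be ignored at any prime. In its four-dimensional examples, the multiplicity jumps although the fundamental groups and the integral homology groups of the links are constant along the line.

These results fall short of the general question. We do not decide it for cones of all dimensions, nor for transversal singularities that are not ordinary. Hence we neither prove nor disprove that bi-Lipschitz triviality always implies equimultiplicity.

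Several ingredients come from earlier work. The degree of a two-dimensional cone was read from the torsion of its link in [BFS]. Combining the Gysin sequence with the hard Lefschetz theorem is standard in the study of links of cones; compare [Ko]. The computation in (2.3) is an instance of the multiplicativity of Reidemeister torsion [M]. What we add is the comparison of two circle actions on the same link by means of the inequality (2.2).

Section 1 defines the vanishing groups, and Section 2 proves the product formula. The examples are constructed in Section 3. Section 4 treats cones of small dimension.

## 1. The Vanishing Groups

**(1.1) Setup.** Let $V\subseteq\mathbb P^N$ be an irreducible variety of dimension $n\ge2$ that is smooth outside a point $o$, and put $m=n-1$. We assume that $o$ is an *ordinary* point: the blowup $\tilde V$ of $V$ at $o$ is smooth, and its exceptional divisor $Z$ is a smooth connected scheme. Let $H$ be the hyperplane class and let $A=-Z|_Z$. Set
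$$d=\int_{\tilde V}H^n,\qquad e=\int_ZA^m .$$

Let $X\subseteq\mathbb C^{N+1}$ be the cone over $V$, and let $\ell$ be the line over $o$. Then $X$ has dimension $n+1$. Its multiplicity is $d$ at $0$ and $e$ at the other points of $\ell$.

The class $H-Z$ defines the projection from $o$, and $(H-Z)^n=d-e$. So the polar curve of the ideal of $\ell$ consists of $d-e$ lines, and $d-e$ is the top Segre number of this ideal in the sense of [Ga, (2.1)]. If $d=e$, the projection has fibres of positive dimension. Then $V$ is a union of lines through $o$, and $X$ is the product of $\ell$ with a cone. We say that $X$ is a *cylinder*.

Fix a linear form $t$ that is non-zero on $\ell$ and such that the section $S=V\cap\{t=0\}$ is smooth. Put
$$B=V-\{o\}=\tilde V-Z,\qquad K=X-\ell .$$
Thus $K$ is a $\mathbb C^*$-bundle over $B$ with Chern class $-H$. Let $M\subset K$ be the link of $X\cap\{t=1\}$ at its point on $\ell$. It is a closed manifold of dimension $2m+1$, and a circle bundle over $Z$ with Chern class $-A$. The *vanishing groups* of $X$ along $\ell$ are
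$$G_i=H_i(K,M;\mathbb Z).$$

We call $X$ *topologically trivial along $\ell$* if the germ of the pair $(X,\ell)$ at $0$ is homeomorphic to the germ of a pair $(Y\times\mathbb C,\{y\}\times\mathbb C)$ at $(y,0)$. The homeomorphism need not respect any linear projection.

**(1.2) Lemma.** *If $X$ is topologically trivial along $\ell$, then $M\to K$ is a homotopy equivalence.*

**Proof.** Take $z\in\ell-\{0\}$ close to $0$. Consider the inverse system of the spaces $Y'-\{y\}$, where $Y'$ runs over the neighbourhoods of $y$. By the product structure, it is isomorphic in the pro-homotopy category to the system of the sets $U-\ell$. Here $U$ may run over the neighbourhoods of $0$, or over those of $z$.

Since $X$ is a cone, the system at $0$ is isomorphic to $K$ by inclusion. The system at $z$ is isomorphic to $M$, by the action of $\mathbb C^*$ and the conic structure of $(V,o)$. The two resulting maps from $Y'-\{y\}$ to $K$ are homotopic along a path from $0$ to $z$ in $\ell$. Hence $M\to K$ is an equivalence. ∎

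**(1.3) Lemma.** *Let $M_S\subset K$ be the unit circle bundle over $S$. Then $[M]=\pm[M_S]$ in $H_{2m+1}(K;\mathbb Z)$.*

**Proof.** Take the points $x\in X$ with $|x|=1$ and with $t(x)$ real and non-negative. Remove a small conical neighbourhood of the one such point on $\ell$. What remains is a compact oriented manifold. Its boundary consists of $M_S$ and the radial projection of $M$. ∎

**(1.4) Lemma.** *For $j\le m$, the map $H^j(B;\mathbb Q)\to H^j(S;\mathbb Q)$ is injective, and the map $H^j(\tilde V;\mathbb Q)\to H^j(B;\mathbb Q)$ is surjective.*

**Proof.** By duality, $H^j(B,S)\cong H_{2n-j}(V-S,o)$. An affine variety of dimension $n$ has no homology above degree $n$ [Ka]. So this group vanishes for $j\le m$, which gives the first claim. By Deligne's theorem [D, (3.2.18)], the groups $H^j(\tilde V;\mathbb Q)$ and $H^j(B;\mathbb Q)$ have the same image in $H^j(S;\mathbb Q)$. This gives the second. ∎

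## 2. The Product Formula

In this section we assume that all the groups $G_i$ are finite. Cohomology has rational coefficients unless we say otherwise. For $0\le j\le m$ we put
$$P^j=H^j(K)=H^j(M).$$

**(2.1) Lemma.** *The space $H^*(B)$ vanishes above degree $2m$. For $j\le m$, multiplication by $H^{m-j}$ is an isomorphism from $H^j(B)$ to $H^{2m-j}(B)$.*

**Proof.** By (1.4) and the hard Lefschetz theorem on $S$, the map in question is injective. Decompose the graded $\mathbb Q[H]$-module $H^*(B)$ into cyclic summands, which we call strings. A string starting in degree $j\le m$ ends in degree at least $2m-j$. In particular, no string ends below degree $m$.

By the Gysin sequence, a string from degree $j$ to degree $k$ contributes one class to $H^j(K)$ and one to $H^{k+1}(K)$, and these classes form a basis. Hence, for $j\le m$, exactly $b_j(M)$ strings start in degree $j$. By Poincaré duality on $M$, these strings account for all of $H^*(K)$. So there are no others.

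It follows that the number of strings ending in degree $2m-j$ is $b_{2m+1-j}(M)=b_j(M)$. Now sum the final degrees of all strings. We see that each string starting in degree $j$ must end in degree $2m-j$ exactly. ∎

Consequently, each $\alpha\in P^j$ is the pullback of a unique class $\alpha_B\in H^j(B)$ killed by $H^{n-j}$. It is also the pullback of a unique class $\alpha_Z\in H^j(Z)$ killed by $A^{n-j}$. We obtain two bilinear forms on $P^j$:
$$q_B^j(\alpha,\beta)=\int_S\alpha_B\beta_BH^{m-j},\qquad q_Z^j(\alpha,\beta)=\int_Z\alpha_Z\beta_ZA^{m-j}.$$
The second form is non-degenerate. We compute both determinants in the same basis and put
$$g_j=\left|\det q_B^j/\det q_Z^j\right| .$$
If $P^j=0$, then $g_j=1$. Note that $g_0=d/e$. So the next result extends the upper semicontinuity of the multiplicity to all degrees.

**(2.2) Proposition.** *We have $g_j\ge1$ for $j=0,\dots,m$.*

**Proof.** Let $\Pi^j\subseteq H^j(\tilde V)$ consist of the classes whose restrictions to $(S,H)$ and to $(Z,A)$ are both primitive. It is a Hodge substructure. We claim that the restriction $\Pi^j\to P^j$ is bijective.

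Write $i$ for the inclusion of $Z$ in $\tilde V$. Given $\alpha\in P^j$, lift $\alpha_B$ to a class $x$ on $\tilde V$, using (1.4). Adding a class $i_*z$ does not change $x|_B$, and it changes $x|_Z$ by $-Az$. So we can make $x|_Z$ primitive. Then $x\in\Pi^j$, and we have $x|_B=\alpha_B$ and $x|_Z=\alpha_Z$.

Conversely, suppose that $x\in\Pi^j$ maps to $0$. Then $x|_B=Hy$ for some $y$. Since $x|_S$ is primitive, $y|_S=0$, and so $y=0$ by (1.4). Hence $x=i_*z$ for some $z$. Since $-Az$ is primitive, $z=0$. This proves the claim.

Let $\mathcal C$ be the Weil operator, and put $s=(-1)^{j(j-1)/2}$. By the Hodge–Riemann relations on $S$ and $Z$, the Hermitian forms
$$Q_B(x)=s\int_S\mathcal Cx\cdot\bar x\,H^{m-j},\qquad Q_Z(x)=s\int_Z\mathcal Cx\cdot\bar x\,A^{m-j}$$
are positive definite on $\Pi^j\otimes\mathbb C$. The ratio of their determinants is $g_j$.

For $0<\lambda<1$, consider the class
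$$L=H-\lambda Z=(1-\lambda)H+\lambda(H-Z).$$
It is a Kähler class, because $H$ and $H-Z$ embed $\tilde V$ in $\mathbb P^N\times\mathbb P^{N-1}$. Since $H\cdot Z=0$, we have $L^k=H^k+(-\lambda Z)^k$ for $k\ge1$. Both $H^{n-j+1}$ and $Z^{n-j+1}$ kill $\Pi^j$. Therefore $\Pi^j$ is primitive for $L$, whatever the value of $\lambda$. The Hodge–Riemann relations on $\tilde V$ give
$$0\le s\int_{\tilde V}\mathcal Cx\cdot\bar x\,L^{n-j}=Q_B(x)-\lambda^{n-j}Q_Z(x).$$
Letting $\lambda$ tend to $1$, we get $Q_B\ge Q_Z$, and the assertion follows. ∎

**(2.3) Theorem.** *In the Setup (1.1), assume that the vanishing groups are finite. Then*
$$\prod_i|G_i|^{(-1)^{i+1}}=\frac de\,\prod_{j=1}^m g_j^{(-1)^j}.$$

**Proof.** Let $F$ be a finitely generated abelian group. Define $\epsilon(F)\in\det(F\otimes\mathbb Q)$ to be a generator of the determinant of $F/\text{torsion}$, divided by the order of the torsion of $F$. It is well defined up to sign, and it is multiplicative in exact sequences. For a space or a pair $Y$, put
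$$\epsilon(Y)=\bigotimes_j\epsilon\bigl(H^j(Y;\mathbb Z)\bigr)^{(-1)^j}.$$
We regard $\epsilon(K)$ and $\epsilon(M)$ as elements of the same line. The group $H^{i+1}(K,M;\mathbb Z)$ has the same order as $G_i$. So the sequence of the pair gives
$$\epsilon(K)/\epsilon(M)=\pm\prod_i|G_i|^{(-1)^i}.\tag{2.3.1}$$

Choose a basis $\mathbf a_j$ of each $P^j$. By (2.1), the classes $H^k\alpha_B$ with $\alpha\in\mathbf a_j$ and $0\le k\le m-j$ form a basis of $H^*(B)$. For $\alpha\in\mathbf a_j$, let $\alpha'\in H^{2m+1-j}(K)$ be the class whose integral along the fibre is $H^{m-j}\alpha_B$. These classes form a basis $\mathbf a_j'$.

Every map in the Gysin sequence of $K\to B$ sends each basis vector to $0$ or, up to sign, to a basis vector. Moreover, each group $H^k(B)$ occurs twice in that sequence, in positions of opposite parity. So its two contributions cancel when we compare these bases with the integral structure. Hence
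$$\epsilon(K)=\pm\bigotimes_{j=0}^m(\det\mathbf a_j)^{(-1)^j}\otimes(\det\mathbf a_j')^{(-1)^{j+1}}.$$

By (1.3), we have $\langle\beta\cup\alpha',[M]\rangle=\pm q_B^j(\beta,\alpha)$, with a sign that depends only on $j$. Let $\mathbf a_j^\vee$ be the basis dual to $\mathbf a_j$ under Poincaré duality on $M$. Then
$$\det\mathbf a_j'=\pm\det q_B^j\cdot\det\mathbf a_j^\vee .$$

The same computation applies to $M\to Z$. It gives the same expression for $\epsilon(M)$, with $q_Z^j$ in place of $q_B^j$. Thus
$$\epsilon(K)/\epsilon(M)=\pm\prod_jg_j^{(-1)^{j+1}}.$$
Comparison with (2.3.1) proves the formula. ∎

**(2.4) Corollary.** *Assume in addition that the odd Betti numbers of $Z$ vanish. Then*
$$\frac de\le\frac{|G_1|\,|G_3|\,|G_5|\cdots}{|G_2|\,|G_4|\,|G_6|\cdots},$$
*and $X$ is a cylinder if and only if the right-hand side equals $1$.*

**Proof.** Here $P^j=0$ for odd $j$, so the inequality follows from (2.2) and (2.3). If the right-hand side is $1$, then $d=e$. For a cylinder, all the $G_i$ vanish. ∎

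*Example.* Let $V$ be $\mathbb P^n$ embedded by forms of degree $k$, and let $o$ be any point. Up to homotopy, $M\to K$ is the covering of a lens space by $S^{2n-1}$. So $G_i=\mathbb Z/k$ for $i=1,3,\dots,2n-1$, and the other groups vanish. Both sides of the inequality equal $k^n$.

## 3. Cones That Are Trivial Away from One Prime

In the last example, the fundamental group already reveals the jump. We now construct cones for which it does not.

**(3.1) Theorem.** *Let $r\ge2$, and let $a>1$ be a power of a prime $p$. There is a cone $X$ of dimension $2r$ as in (1.1) with the following properties.*

1. *$X$ is normal and has rational singularities. We have $Z=\mathbb P^{r-1}\times\mathbb P^{r-1}$, and $A$ has bidegree $(1,a-1)$.*
2. *$M$ and $K$ are simply connected, and every $G_i$ is a finite $p$-group. So $M\to K$ becomes a homotopy equivalence after inverting $p$.*
3. *The multiplicities satisfy*
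$$\frac de=1+\frac{(2r-1)(a-1)}r .$$
4. *If $r=2$, then $K$ and $M$ have isomorphic integral homology groups. So do the links of $X$ at any two points of $\ell$.*

**Proof.** Put $c=a-1$. In the ring $T=\mathbb C[t,x_1,\dots,x_r,y_0,\dots,y_r]$, consider
$$f=ty_0+x_1y_1^a+\dots+x_ry_r^a .$$
Give $t$, the $x_i$ and the $y_j$ the *weights* $0$, $c$ and $-1$, and the *degrees* $1$, $1$ and $0$. Then $f$ has weight $-1$ and degree $1$.

Let $R$ be the part of weight $0$ of $T/(f)$. It is generated in degree $1$, by $t$ and the monomials $x_iy^\nu$ with $|\nu|=c$. Let $X=\operatorname{Spec}R$, and let $\ell$ be the $t$-axis.

(1) Multiplying $x_2,\dots,x_r$ by a parameter degenerates $V(f)$ to the normal toric hypersurface $ty_0+x_1y_1^a=0$. Toric singularities are rational, and rationality is preserved by small deformations [E]. So $V(f)$ has rational singularities near $0$. Since $f$ is quasi-homogeneous for suitable positive weights, the same holds everywhere. By Boutot's theorem on rings of invariants [Bo], the ring $R$ is normal with rational singularities.

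Let
$$U=\{f=0,\ x\ne0,\ y\ne0\}.$$
This variety is smooth, because $f$ is linear in $(t,x)$ with a non-zero vector of coefficients when $y\ne0$. Over the open set $x_iy_j^c\ne0$, the function $y_j$ is a unit of weight $-1$. Hence $U\to K$ is a principal $\mathbb C^*$-bundle, and $K$ is smooth of dimension $2r$.

On $t=1$ we can eliminate $y_0$. So $X\cap\{t=1\}$ is the cone over $\mathbb P^{r-1}\times\mathbb P^{r-1}$ embedded by $\mathcal O(1,c)$. This proves (1), and it gives
$$e=\binom{2r-2}{r-1}c^{r-1}.$$

(2) Let $U_1=U\cap\{t=1\}$. Then $U_1\cong(\mathbb C^r-0)^2$, and $U_1/\mathbb C^*$ retracts onto $M$. The space $U$ is obtained from a vector bundle over $\mathbb C^{r+1}-0$ by removing the locus $x=0$, which has codimension $r\ge2$. So $U$ and $U_1$ are simply connected, and hence so are $K$ and $M$.

The torus $(\mathbb C^*)^r$ acts on the pair $(U,U_1)$ by
$$y_i\mapsto\lambda_iy_i,\qquad x_i\mapsto\lambda_i^{-a}x_i\qquad(1\le i\le r).$$
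Since the torus is connected, its subgroup $\Gamma=\mu_a^r$ acts trivially on homology. By the transfer,
$$H_*(U,U_1;\mathbb Z[1/p])\cong H_*(U/\Gamma,U_1/\Gamma;\mathbb Z[1/p]).$$
Putting $u_i=y_i^a$, we have
$$U/\Gamma=\Bigl\{ty_0+\sum x_iu_i=0,\ x\ne0,\ (y_0,u)\ne0\Bigr\}.$$
This is the complement of the zero section in a vector bundle over $\mathbb C\times(\mathbb C^r-0)$. The subspace $U_1/\Gamma$ is the part over $\{1\}\times(\mathbb C^r-0)$. So the relative homology vanishes.

By the Gysin sequence of the pair, cap product with the Chern class is then an automorphism of $H_*(K,M;\mathbb Z[1/p])$. It lowers the degree by $2$, so this group is zero. This proves (2).

(3) The dimension of $R_k$ is the number of monomials of weight $0$ and degree $k$, minus the number of those of weight $1$ and degree $k-1$. Hence
$$\dim R_k=\binom{k+r-1}{r-1}\binom{ck+r}{r}+\sum_{i=0}^{k-1}\binom{i+r-1}{r-1}\binom{ci+r-1}{r-1}.$$
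The coefficient of $k^{2r-1}$ gives $d=\binom{2r-1}{r}c^r+e$, which is (3).

(4) Let $r=2$. The equation $f=0$, read as a linear condition on $(t,x)$, defines a $\mathbb P^1$-bundle $\hat V=\mathbb P(\mathcal E)$ over the plane with coordinates $y$. Here
$$\mathcal E=\operatorname{coker}\bigl(\mathcal O(-1)\to\mathcal O\oplus\mathcal O(c)^2\bigr).$$
Let $h$ be the pullback of the class of a line, and let $C$ be the rational curve $x=y_0=0$. Then $B=\hat V-C$, and
$$H\cdot C=0,\qquad h\cdot C=1,\qquad H^2h=c_1(\mathcal E)=2a-1,\qquad H^3=(2a-1)^2-a^2.$$

By duality, $H^j(B;\mathbb Z)\cong H_{6-j}(\hat V,C;\mathbb Z)$. So the only non-zero groups are $\mathbb Z$ in degree $0$, the group $\mathbb ZH\oplus\mathbb Zh$ in degree $2$, and $\mathbb Z$ in degree $4$. The last identification is integration over $S$.

The numbers $H^3$ and $H^2h$ are coprime, so multiplication by $H$ maps degree $2$ onto degree $4$. The Gysin sequence now shows that $K$ has the homology groups of $S^2\times S^3$. The same is true of $M$, since $A$ is indivisible.

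Let $\Lambda$ be the link of $X$ at $0$. It is simply connected, because $K$ is simply connected and $M$ is connected. By duality,
$$H_j(\Lambda,\Lambda\cap\ell;\mathbb Z)\cong H^{7-j}(K;\mathbb Z).$$
Since $\Lambda\cap\ell$ is a circle, the homology of $\Lambda$ is $\mathbb Z$ in degrees $0,4,5,7$ and zero otherwise. The link at any other point of $\ell$ is the double suspension of $M$, which has the same homology. ∎

*Example.* For $r=a=2$, the variety $V\subset\mathbb P^6$ is the classical quintic del Pezzo threefold with one node. Its cone has multiplicity $5$ at the vertex and multiplicity $2$ along the singular line.

Translating $X$ along $\ell$ turns each of these cones into a flat one-parameter family of rational singularities that is not equimultiple. By Hironaka's theorem, the family is not Whitney equisingular.

## 4. Cones of Small Dimension

The odd degrees enter (2.3) with the opposite sign. So the formula does not by itself show that $d=e$ when the $G_i$ vanish. In small dimensions we can overcome this by integral duality and an argument with the fundamental group.

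**(4.1) Lemma.** *If all the $G_i$ vanish, then cap product with $[S]$ gives isomorphisms $H^j(B;\mathbb Z)\to H_{2m-j}(B;\mathbb Z)$ for all $j$.*

**Proof.** Cap products with $[S]$ and $[M_S]$ map the cohomology Gysin sequence of $K\to B$ to the homology Gysin sequence, and the resulting diagram commutes up to sign. The maps on the groups of $K$ are isomorphisms, by (1.3) and Poincaré duality on $M$. The maps on the groups of $B$ are isomorphisms for $j\ll0$, since both sides are then zero. The five lemma and induction on $j$ give the assertion. ∎

**(4.2) Theorem.** *In the Setup (1.1), assume that $\dim X\le4$, or that $\dim X=5$ and $H_1(Z;\mathbb Z)=0$. If $X$ is topologically trivial along $\ell$, then $X$ is a cylinder. In particular, it is equimultiple and Whitney regular along $\ell$.*

**Proof.** By (1.2), the map $M\to K$ is a homotopy equivalence. We have to show that $g_0=1$. In this proof cohomology has integer coefficients, and determinants on $P^j$ refer to the lattice $H^j(M)/\text{torsion}$.

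*Odd dimensions.* Suppose that $m=1$, or that $m=3$ and $H_1(Z)=0$. Then $j=m$ is the only odd index for which $P^j$ can be non-zero. The group $H^{m-2}(Z)$ vanishes, and $H^{m-1}(Z)$ is torsion-free. So the Gysin sequence gives $H^m(M)=H^m(Z)$, and $|\det q_Z^m|=1$.

The group $H^m(B)/\text{torsion}$ is a sublattice of finite index in $H^m(M)/\text{torsion}$. By (4.1), the form $q_B^m$ is unimodular on it. Hence $g_m\le1$. By (2.3), the product of the $g_j$ with $j$ even equals $g_m$. So (2.2) gives $g_0=1$.

*Dimension four.* Now $m=2$. Let $u$ be the largest integer dividing $A$ in $H^2(Z)/\text{torsion}$. Let $v$ be the largest integer dividing $H$ in $H^2(B)/\text{torsion}$. By the homology Gysin sequences, $u$ and $v$ are the orders in $H_1(M)=H_1(K)$ of the fibres of $M\to Z$ and $K\to B$.

The group $H^1(B)$ is torsion-free, so $H$ acts injectively on it by (2.1). Therefore $H^2(M)=H^2(B)/\mathbb ZH$. The lattice $H^2(B)/\text{torsion}$ is unimodular by (4.1), and it contains the indivisible vector $H/v$ of square $d/v^2$. So its orthogonal projection to $H^\perp$ has determinant $\pm v^2/d$. The same reasoning applies to $Z$. Thus
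$$|\det q_B^2|=\frac{v^2}d,\qquad|\det q_Z^2|=\frac{u^2}e,\qquad g_0g_2=\frac{v^2}{u^2}.$$
By (2.2), it is enough to prove that $v\le u$.

Suppose that $v>u$. Let $\gamma\in\pi_1(K)=\pi_1(M)$ be the class of the fibre of $K\to B$. It is central, and so is its image $\bar\gamma$ in $\pi_1(Z)$. The kernel of $H_1(M)\to H_1(Z)$ has order $u$. Hence $\bar\gamma$ defines a non-zero torsion class in $H_1(Z)$.

Choose a local system $\mathcal L$ of rank one on $Z$ with non-trivial monodromy along $\bar\gamma$. Its pullback to $M$ extends to $K$, and the extension has no cohomology on the fibres of $K\to B$. So $H^*(M,\mathcal L)=0$. By the Gysin sequence, $A$ then acts bijectively on $H^*(Z,\mathcal L)$, which must therefore vanish. Hence the topological Euler characteristic of $Z$ is zero.

We now use the classification of surfaces [Be]. Since $H_1(Z)$ has torsion, $Z$ is neither birationally ruled nor abelian. A minimal surface that is not ruled has non-negative Euler characteristic, which is positive if the surface is of general type. So $Z$ is minimal, and it is bielliptic or properly elliptic. Since its Euler characteristic is zero, every singular fibre of its elliptic fibration is a multiple of a smooth curve. Such a surface is the quotient of a product $E\times D$ of curves by a finite group acting freely [Se]. Here $E$ is elliptic, and $D$ has positive genus because $Z$ is not ruled.

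In particular, $Z$ is aspherical, so $\pi_1(Z)$ is torsion-free. Some power $\bar\gamma^k$ with $k\ge1$ lies in $\pi_1(E\times D)$. Since it is central in $\pi_1(Z)$, its class in $H_1(E\times D;\mathbb Q)$ is invariant under the finite group. This class maps to zero in the space of coinvariants $H_1(Z;\mathbb Q)$, so it is zero.

But the centre of $\pi_1(E\times D)$ injects into $H_1(E\times D;\mathbb Q)$. Hence $\bar\gamma^k=1$, and so $\bar\gamma=1$. This contradicts the fact that $\bar\gamma$ is non-zero in $H_1(Z)$. ∎
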